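\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Mo}{\mathcal{M}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\TB}{TB}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{defin}{Definition}

\begin{document}
\title[Extensions of slice-torus invariants]{Extensions of slice-torus invariants to links and extreme values on Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every slice-torus invariant of knots extends to a slice-torus link invariant, and that the extensions of $\tau$, like those of $s/2$, form an infinite-dimensional convex set. This answers both parts of a question of Cavallo and Collari. We also strengthen their theorem on Whitehead doubles. For $\tau$, $s$ and all the $\mathfrak{sl}_n$ invariants, each of the four doubling functions of any link attains both its upper and its lower bound. For a general invariant this property is decided by the Hopf link. For the reduced doubles it fails for every extension of the Seiberg--Witten invariant $q_M$.
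\end{abstract}

\maketitle

\section{Introduction}

Knot homologies have produced many homomorphisms on the smooth concordance group $\mathcal C$ which bound the slice genus $g_4$ from below. Livingston \cite{Liv} observed that much of their behaviour follows from a short list of axioms. The name is due to Lewark \cite{Lew}.

\begin{defin}
A \emph{slice-torus invariant} is a homomorphism $\nu\colon\mathcal C\to\R$ with $|\nu|\leq g_4$ which takes the value $(p-1)(q-1)/2$ on each positive torus knot $T_{p,q}$.
\end{defin}

Cavallo and Collari \cite{CC} introduced the corresponding notion for links, the \emph{slice-torus link invariants} of Definition~\ref{def:link}. They used them to bound slice genera and splitting numbers; further applications appear in \cite{CCC,Col}. Their examples are the link versions of the Ozsv\'ath--Szab\'o invariant $\tau$ \cite{Cav}, of the Rasmussen invariant $s$ \cite{BW} (see \cite{Sch} for arbitrary fields), and of the $\mathfrak{sl}_n$ invariants $s_n$ \cite{Jeo}. For a link with $\ell$ components, the last two are normalized as
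\[
\nu_s=\frac{s+\ell-1}{2},\qquad \nu_{s_n}=\frac{(\ell-1)(n-1)-s_n}{2(n-1)}.
\]
Each of these extensions comes from a specific homology theory. Cavallo and Collari asked whether every slice-torus invariant is the restriction of a slice-torus link invariant, and whether such an \emph{extension} is unique \cite[Question~1]{CC}. We answer both questions.

\begin{teo}\label{teo:extension}
Every slice-torus invariant extends to a slice-torus link invariant. The extension can be chosen additive under all connected sums of links.
\end{teo}

This applies, for instance, to the invariant $q_M$ of Iida and Taniguchi \cite{IT}, who extended it to links with non-zero determinant. The proof is non-constructive. Its closest precedent is the construction of slice-torus invariants of knots from the Hahn--Banach theorem by Feller, Lewark and Lobb \cite{FLL}.

\begin{teo}\label{teo:nonunique}
The extensions of $\tau$ form an infinite-dimensional convex set, and so do the extensions of $s/2$ over any field. Over $\mathbb Q$, the invariant $s/2$ has an integer-valued extension different from $\nu_s$.
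\end{teo}

Our second subject is the theorem of \cite{CC} on Whitehead doubles. Let $L$ have components $L_1,\dots,L_\ell$. Denote by $W_\pm(L,\underline t)$ the link obtained by replacing each $L_i$ with its $t_i$-twisted, positively or negatively clasped Whitehead double. Denote by $W'_\pm(L,t;L_1)$ the \emph{reduced} double, in which only $L_1$ is replaced. Let $\nu$ be a slice-torus link invariant and put $\nu_0=\nu(L\setminus L_1)$, with $\nu_0=0$ if $\ell=1$. Cavallo and Collari proved that the following functions are non-increasing and have values in the indicated intervals:
\begin{equation}\label{eq:ranges}
\begin{aligned}
F_\nu(L)(\underline t)&=\nu(W_+(L,\underline t))\in[0,\ell],\\
\Fb_\nu(L)(\underline t)&=\nu(W_-(L,\underline t))\in[-\ell,0],\\
F'_\nu(L;L_1)(t)&=\nu(W'_+(L,t;L_1))\in[\nu_0,\nu_0+1],\\
\Fb'_\nu(L;L_1)(t)&=\nu(W'_-(L,t;L_1))\in[\nu_0-1,\nu_0].
\end{aligned}
\end{equation}
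They also showed that the first two are non-constant and attain their upper bounds. For knots, all the bounds are attained by a theorem of Livingston and Naik \cite{LN}. For general links, \cite{CC} leaves open whether any of the lower bounds is attained, and whether the reduced functions can be constant. We settle this for all the invariants considered there. Below, $\TB$ is the maximal Thurston--Bennequin number and $K^*$ is the mirror image of $K$.

\begin{teo}\label{teo:extremes}
Let $\nu$ be $\tau$, $\nu_s$ over any field, or $\nu_{s_n}$. For every link $L$, each function in \eqref{eq:ranges} attains both ends of its interval.

Suppose moreover that some crossing changes between distinct components, $c_i$ of which involve $L_i$, turn $L$ into the split union of its components. Then for $\tau$ and $\nu_s$ we have
\[
F_\nu(L)(\underline t)=0\quad\text{and}\quad\Fb_\nu(L)(\underline t)=-\ell
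\]
whenever $t_i\geq c_i-\TB(L_i^*)$ for all $i$. The same holds for $\nu_{s_n}$ with $4c_i$ in place of $c_i$.
\end{teo}

For an arbitrary invariant, the problem reduces to the Hopf link $H$.

\begin{teo}\label{teo:criterion}
Let $\nu$ be a slice-torus link invariant.
\begin{itemize}
\item[(a)] $F'_\nu$ and $\Fb'_\nu$ attain both ends of their intervals for all links if and only if $\Fb'_\nu(H)$ takes the value $-1$.
\item[(b)] $F_\nu$ and $\Fb_\nu$ attain both ends of their intervals for all links if and only if $\Fb_\nu(H)$ takes the value $-2$.
\end{itemize}
The conditions in (a) imply those in (b).
\end{teo}

Together with Theorem~\ref{teo:extension}, the next result shows that Theorem~\ref{teo:extremes} does not hold for all slice-torus link invariants.

\begin{teo}\label{teo:qM}
If $\nu$ is any extension of $q_M$, then $F'_\nu(H)\equiv1$ and $\Fb'_\nu(H)\equiv0$.
\end{teo}

We do not know whether the conditions in Theorem~\ref{teo:criterion}(b) can fail. Nor do we know whether some slice-torus invariant has a unique extension, or whether every integer-valued one has an integer-valued extension.

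\section{Slice-torus link invariants}

In this section we prove Theorem~\ref{teo:extension}. We then show how to deform an extension by means of linking numbers.

\subsection{Definition and first properties}
Links are oriented and non-empty, and $-L^*$ is the reversed mirror image of $L$. Surfaces are compact, oriented, and smoothly and properly embedded. The genus $g(\Sigma)$ is the sum of the genera of the components of $\Sigma$, and $g_4(L)$ is the least genus of a connected surface in $\mathbb D^4$ bounded by $L$. Tubing components together shows that $g_4(L)\leq g(\Sigma)$ for every surface $\Sigma$ bounded by $L$.

A \emph{fusion move} is an oriented band move joining two distinct components. A link obtained from $L$ by a sequence of such moves is a \emph{fusion} of $L$.

\begin{defin}[\cite{CC}]\label{def:link}
A \emph{slice-torus link invariant} is a real-valued link invariant $\nu$, unchanged by strong concordance (concordance through disjoint annuli), such that:
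\begin{itemize}
\item[(A)] $\nu(L)-1\leq\nu(L')\leq\nu(L)$ if $L'$ arises from $L$ by one fusion move;
\item[(B)] $\nu(L\sqcup L')=\nu(L)+\nu(L')$, where $\sqcup$ is the split union;
\item[(C)] $0\leq\nu(L)+\nu(-L^*)\leq\ell-1$ if $L$ has $\ell$ components;
\item[(D)] $\nu(T_{p,q})=(p-1)(q-1)/2$ for each positive torus knot.
\end{itemize}
\end{defin}

We use three facts from \cite[Section~2]{CC}. The restriction of $\nu$ to knots is a slice-torus invariant. Changing a positive crossing to a negative one does not increase $\nu$. Finally, every link satisfies
\begin{equation}\label{eq:genus}
\nu(L)\geq-g_4(L).
\end{equation}

\subsection{Surfaces bounded by split links}
Suppose that $L'$ arises from $L$ by one fusion move. Gluing on the trace of the move turns a surface bounded by $L'$ into one bounded by $L$, with the same components and genus. In the other direction, it either raises the genus by one or joins two components. In particular,
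\begin{equation}\label{eq:fusion}
g_4(L)\leq g_4(L')\leq g_4(L)+1.
\end{equation}
For connected sums the increase in genus can be avoided. This is in the spirit of Miyazaki's theorem that band sums of knots are concordant to the connected sum \cite{Miy}.

\begin{lemma}\label{lemma:merge}
Let $\Sigma\subset\mathbb D^4$ be bounded by $L\sqcup L'$, and let $K\subset L$ and $K'\subset L'$ be components lying on the same component of $\Sigma$. Then the connected sum $L\# L'$ along $K$ and $K'$ bounds a copy of $\Sigma$ cut open along an arc from $K$ to $K'$. Consequently, every connected sum satisfies
\[
g_4(L\#L')=g_4(L\sqcup L').
\]
\end{lemma}
\begin{proof}
Attach a $3$-handle to $\mathbb D^4$ along a sphere separating $L$ from $L'$. The sphere is standard, so the result is $\mathbb S^3\times[0,1]$, with $L$ in one boundary component and $L'$ in the other. Choose an embedded arc $\alpha\subset\Sigma$ from $K$ to $K'$. Homotopic arcs in a $4$-manifold are isotopic, so $\alpha$ is isotopic to a vertical arc. Removing a tubular neighbourhood of $\alpha$ therefore leaves a $4$-ball. The neighbourhood meets $\Sigma$ in the standard strip $D^1\times\alpha\subset D^3\times\alpha$, so the rest of $\Sigma$ has boundary $L\#L'$.

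Cutting along an arc between distinct boundary circles changes neither the genus nor the number of components. Hence $g_4(L\#L')\leq g_4(L\sqcup L')$, and \eqref{eq:fusion} gives the reverse inequality.
\end{proof}

Now remove a neighbourhood of a vertical arc from $(\mathbb S^3,L)\times[0,1]$. If the arc misses $L\times[0,1]$, we see that $L\sqcup-L^*$ bounds $\ell$ disjoint annuli, each joining a component to its mirror image. If the arc lies on $L_i\times[0,1]$, we see that the sum $L\#-L^*$ along $L_i$ and $-L_i^*$ bounds a disk and $\ell-1$ such annuli. We call these the \emph{standard surfaces}. Both links equal their own reversed mirror images. When one of them is a split part of the boundary of a surface, it can therefore be capped off by its standard surface.

\subsection{Existence of extensions}
Isotopy classes of links form a commutative semigroup under $\sqcup$. Every commutative semigroup has an invariant mean \cite{Day}, and we fix one, denoted $\mathfrak m$. It is a linear functional on the bounded real functions $f$ on links such that
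\[
\inf f\leq\mathfrak m(f)\leq\sup f\quad\text{and}\quad\mathfrak m\big(f(\,\cdot\sqcup L)\big)=\mathfrak m(f)\ \text{ for every }L.
\]

\begin{lemma}\label{lemma:mean}
Let $\nu$ be a slice-torus invariant, and let $\mu$ be a real-valued strong concordance invariant satisfying (A). Put $d_L(X)=\mu(X\sqcup L)-\mu(X)$, and suppose that for all links $X$:
\begin{itemize}
\item[(i)] $d_K(X)=\nu(K)$ for every knot $K$;
\item[(ii)] $0\leq d_{L\sqcup-L^*}(X)\leq\ell-1$ for every $\ell$-component link $L$.
\end{itemize}
Then each $d_L$ is bounded, and $\widetilde\mu(L)=\mathfrak m(d_L)$ is a slice-torus link invariant extending $\nu$.
\end{lemma}
\begin{proof}
If a knot $K$ is a fusion of $L$, then (A) and (i) give $\nu(K)\leq d_L\leq\nu(K)+\ell-1$. For fixed $X$, the function $L\mapsto d_L(X)$ is a strong concordance invariant satisfying (A). Hence so is $\widetilde\mu$. Applying $\mathfrak m$ to
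\[
d_{L\sqcup L'}(X)=d_L(X)+d_{L'}(X\sqcup L)
\]
gives (B). Then (ii) gives (C). By (i), $\widetilde\mu=\nu$ on knots, which includes (D).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:extension}]
Given a slice-torus invariant $\nu$, define
\begin{equation}\label{eq:mu}
\mu(X)=\sup\{-\nu(J)-g_4(X\sqcup J)\ :\ J\text{ a knot}\}.
\end{equation}
This is a strong concordance invariant. For a knot $K$, Lemma~\ref{lemma:merge} gives
\[
g_4(K\sqcup J)=g_4(K\#J)\geq-\nu(K)-\nu(J),
\]
with equality for $J=-K^*$. Thus $\mu(K)=\nu(K)$. By \eqref{eq:fusion}, $\mu$ satisfies (A). Since every link can be fused to a knot, $\mu$ is finite.

By Lemma~\ref{lemma:merge} again,
\[
\mu(X\sqcup K)=\nu(K)+\sup_J\big\{-\nu(K\#J)-g_4\big(X\sqcup(K\#J)\big)\big\}.
\]
As $K\#J$ ranges over all concordance classes, this proves (i). Next, for any link $Y$ we have
\[
g_4(Y)-(\ell-1)\leq g_4\big(Y\sqcup(L\#-L^*)\big)=g_4(Y\sqcup L\sqcup-L^*)\leq g_4(Y).
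\]
The first inequality comes from capping off $L\#-L^*$ with its standard surface. The last comes from adding the standard annuli to a surface bounded by $Y$. Taking $Y=X\sqcup J$ proves (ii).

By Lemma~\ref{lemma:mean}, $\widetilde\mu$ extends $\nu$. Lemma~\ref{lemma:merge} also gives $d_{L\#L'}=d_{L\sqcup L'}$, so $\widetilde\mu$ is additive under connected sums.
\end{proof}

\subsection{Deforming an extension}
Fix a prime $p$. For an $\ell$-component link $L$, let $r_p(L)$ be the rank of the symmetric bilinear form
\[
\lambda_L(x,y)=\sum_{i<j}\lk(L_i,L_j)(x_i-x_j)(y_i-y_j),\qquad x,y\in\F_p^{\,\ell}.
\]
This form vanishes for knots, and $\lambda_{-L^*}=-\lambda_L$. Split unions correspond to orthogonal sums. A fusion move joining $L_i$ and $L_j$ restricts $\lambda_L$ to the hyperplane $x_i=x_j$.

\begin{teo}\label{teo:deform}
For every slice-torus link invariant $\nu$ there is a slice-torus link invariant $\nu^{(p)}$ such that, for all links $L$,
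\[
-\nu(-L^*)\leq\nu^{(p)}(L)-\tfrac14r_p(L)\leq\nu(L).
\]
In particular, $\nu^{(p)}$ and $\nu$ agree on knots.
\end{teo}
\begin{proof}
Let $\Sigma\subset\mathbb D^4$ be a surface bounded by a split union $X\sqcup Z$. It may be disconnected and may have closed components. Let $V(\Sigma)$ be the space of $\F_p$-valued functions on the set of components of $\Sigma$. Such a function labels the components of $X$, so $\lambda_X$ pulls back to $V(\Sigma)$. Let $r(X,\Sigma)$ be the rank of the pull-back, and define
\[
\mu(X)=\sup_{Z,\Sigma}\big\{\tfrac14r(X,\Sigma)-\nu(Z)-g(\Sigma)\big\}.
\]
By \eqref{eq:genus} and (B), $\mu(X)\leq\nu(X)+r_p(X)/4$. So $\mu$ is a finite strong concordance invariant. We check the hypotheses of Lemma~\ref{lemma:mean}. Recall that restricting a bilinear form to a subspace of codimension $d$ lowers its rank by at most $2d$.

Let $X'$ arise from $X$ by one fusion move. Passing from a surface for $X'$ to one for $X$ changes neither $g$ nor $r$. In the other direction, either $g$ increases by one and $r$ is unchanged, or $g$ is unchanged and $V(\Sigma)$ is replaced by a hyperplane. This proves (A).

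Next we claim that
\begin{equation}\label{eq:deform}
-\nu(-L^*)\leq\mu(X\sqcup L)-\mu(X)-\tfrac14r_p(L)\leq\nu(L).
\end{equation}
For the first inequality, add the standard annuli of $L\sqcup-L^*$ to a surface for $X$, and regard $-L^*$ as part of $Z$. The rank increases by exactly $r_p(L)$. For the second, take a surface for $X\sqcup L$ and regard $L$ as part of $Z$. The rank drops by at most $r_p(L)$. This proves \eqref{eq:deform}, and hence (i). Adding the standard annuli without changing $Z$ gives the lower bound in (ii).

For the upper bound in (ii), let $\Sigma$ be bounded by $X\sqcup L\sqcup-L^*\sqcup Z$. We must produce a surface for $X$ while lowering the quantity $r/4-\nu(Z)-g$ by at most $\ell-1$. Let $C_i$ and $C_i'$ be the components of $\Sigma$ containing $L_i$ and $-L_i^*$. Let $d$ be the codimension of
\[
V'=\{x\in V(\Sigma):x(C_i)=x(C_i')\text{ for all }i\}.
\]
On $V'$ the pull-backs of $\lambda_L$ and $\lambda_{-L^*}$ cancel. There are three cases.

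\emph{Case 1: $C_i=C_i'$ for some $i$.} Apply Lemma~\ref{lemma:merge} to $L_i$ and $-L_i^*$, and cap off $L\#-L^*$ with its standard surface. Attach its $\ell-1$ annuli one at a time. Exactly $d$ of them join distinct components, and each of the others raises the genus by one. The new surface $\Sigma'$ has $V(\Sigma')=V'$. The loss is at most $(\ell-1-d)+d/2\leq\ell-1$.

\emph{Case 2: $d\geq2$.} Cap off $L\sqcup-L^*$ with its $\ell$ standard annuli. By the same count, the loss is at most $(\ell-d)+d/2\leq\ell-1$.

\emph{Case 3: $d\leq1$ and $C_i\neq C_i'$ for all $i$.} Then $\{C_i,C_i'\}$ is the same pair $\{C,C'\}$ for every $i$. Hence $x(C_i')=x(C)+x(C')-x(C_i)$, and so
\[
x(C_i')-x(C_j')=-\big(x(C_i)-x(C_j)\big)\quad\text{for all }x\in V(\Sigma).
\]
The pull-backs of $\lambda_L$ and $\lambda_{-L^*}$ therefore cancel on all of $V(\Sigma)$. Keep $\Sigma$ and regard $L\sqcup-L^*$ as part of $Z$. The loss is $\nu(L)+\nu(-L^*)$, which is at most $\ell-1$ by (C).

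Lemma~\ref{lemma:mean} now applies, and by \eqref{eq:deform} the invariant $\nu^{(p)}=\widetilde\mu$ has the required property.
\end{proof}

\section{Whitehead doubles and twisted bands}

In this section we prove Theorem~\ref{teo:criterion}, with explicit bounds. The same argument yields a formula for the smallest extension of $\tau$, $s/2$ and their $\mathfrak{sl}_n$ analogues.

\subsection{Whitehead doubles of links}
The double $W_\pm(K,t)$ arises by one fusion move, which creates the clasp, from the oriented boundary of an annulus with core $K$ and framing $t$. As in \cite{CC}, $W_+(\bigcirc,-1)$ is the positive trefoil. The theorem of Livingston and Naik \cite{LN} states that, for a knot $K$,
\begin{equation}\label{eq:LN}
\big(F_\nu(K)(t),\Fb_\nu(K)(t)\big)=
\begin{cases}(1,0)&\text{if }t\leq\TB(K),\\(0,-1)&\text{if }t\geq-\TB(K^*).\end{cases}
\end{equation}
For real-valued $\nu$ the first line is proved in \cite[Section~4]{CC}, and the second follows by taking mirror images.

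For $k\geq1$, let $P_k$ be obtained from the Hopf link by replacing one component with the oriented boundary of a $k$-framed annulus. Let $Q_k$ be obtained by replacing both components in this way. Rotating an annulus by $\pi$ about its core reverses its orientation, so these links do not depend on any choice of orientation. Both bound planar surfaces in $\mathbb D^4$. Hence $\nu(P_k)\geq0$ and $\nu(Q_k)\geq0$ by \eqref{eq:genus}.

\begin{lemma}\label{lemma:pass}
Let $L'$ arise from $L$ by changing a crossing, of either sign, between $L_1$ and $L_2$. Then:
\begin{itemize}
\item[$\triangleright$] $W'_\pm(L',t+k;L_1')$ is a fusion of $W'_\pm(L,t;L_1)\sqcup P_k$;
\item[$\triangleright$] $W_\pm(L',\underline t+(k,k,0,\dots,0))$ is a fusion of $W_\pm(L,\underline t)\sqcup Q_k$.
\end{itemize}
\end{lemma}
\begin{proof}
Place a Hopf link $H_1\cup H_2$ of the appropriate sign in a small ball near the crossing, disjoint from $L$. The crossing change is realized by two bands, one from $L_1$ to $H_1$ and one from $L_2$ to $H_2$.

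Replace $L_1$ and $H_1$ by the boundaries of annuli with framings $t$ and $k$, and put the clasp far from the crossing. Rotate the annuli about their cores near the ends of the first band, so that there they lie in the plane of the band and induce the same orientation on it. We then see four parallel strands with alternating orientations. Perform a band move on the two inner strands, and then one on the two outer strands. This replaces the two annuli by a single annulus whose core is the band sum of $L_1$ and $H_1$. Its framing is $t+k$, because $\lk(L_1,H_1)=0$.

Each of these two moves absorbs a component of $P_k$, and so does the band from $L_2$ to $H_2$. This proves the first claim. For the second, double the second band in the same way.
\end{proof}

\begin{remark}\label{rem:local}
The proof is local. Suppose that two adjacent antiparallel strands of a link $X$ are pushed together across a third strand. After a suitable number of full twists is inserted in the pair, the result is a fusion of $X\sqcup P_k$. If the pair bounds an annulus disjoint from the third strand, its framing increases by $k$.
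\end{remark}

\subsection{Extreme values}
Manolescu, Marengon, Sarkar and Willis \cite{MMSW} deduced twisting inequalities for $s$ from its values on certain model links. The next proposition applies the same idea using only the axioms.

\begin{prop}\label{prop:sandwich}
Let $\nu$ be a slice-torus link invariant.
\begin{itemize}
\item[(a)] Suppose that $\nu(P_k)=0$, and that $c$ crossing changes between $L_1$ and the other components turn $L$ into $L_1\sqcup(L\setminus L_1)$. Then
\[
F_\nu(L_1)(t+kc)\leq F'_\nu(L;L_1)(t)-\nu_0\leq F_\nu(L_1)(t-kc).
\]
\item[(b)] Suppose that $\nu(Q_k)=0$, and let $c_1,\dots,c_\ell$ be as in Theorem~\ref{teo:extremes}. Then
\[
\sum_{i=1}^\ell F_\nu(L_i)(t_i+kc_i)\leq F_\nu(L)(\underline t)\leq\sum_{i=1}^\ell F_\nu(L_i)(t_i-kc_i).
\]
\end{itemize}
The same inequalities hold for $\Fb'_\nu$ and $\Fb_\nu$.
\end{prop}
\begin{proof}
In case (a), Lemma~\ref{lemma:pass} and Properties (A) and (B) give
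\[
F'_\nu(L';L_1')(t+k)\leq F'_\nu(L;L_1)(t)
\]
for each of the crossing changes, performed in either direction. Apply this $c$ times from $L$ to the split link, and $c$ times in the reverse direction. On the split link the function equals $\nu_0+F_\nu(L_1)$, by (B). The other inequalities are proved in the same way.
\end{proof}

Such crossing changes always exist, since a component which passes over all the others is split from them.

\begin{lemma}\label{lemma:PQ}
If $\nu(P_k)=0$, then $\nu(Q_{2k})=0$.
\end{lemma}
\begin{proof}
Let $X$ be the boundary of two split unknotted annuli with framings $0$ and $2k$. It arises from an unlink by changing positive crossings, so $\nu(X)\leq0$. Push the first annulus across the two boundary components of the second, one at a time. By Remark~\ref{rem:local}, $Q_{2k}$ is a fusion of $X\sqcup P_k\sqcup P_k$. Hence $\nu(Q_{2k})\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:criterion}]
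The conditions on the Hopf link are clearly necessary. Conversely, $W'_-(H,k)$ arises from $P_k$ by one fusion move, and $W_-(H,(k,k))$ arises from $Q_k$ by two. Thus
\[
0\leq\nu(P_k)\leq\Fb'_\nu(H)(k)+1,\qquad0\leq\nu(Q_k)\leq\Fb_\nu(H)(k,k)+2.
\]
The functions are non-increasing. So for large $k$, the condition in (a) gives $\nu(P_k)=0$ and the condition in (b) gives $\nu(Q_k)=0$. Proposition~\ref{prop:sandwich} and \eqref{eq:LN} then show that both ends are attained for every link. The last assertion follows from Lemma~\ref{lemma:PQ}.
\end{proof}

\subsection{The smallest extension}
Let $B$ be a set of disjoint oriented bands on a link $L$. Denote by $L_B(N)$ the result of the band moves after inserting $N$ full twists, with positive crossings, in each band. The value of $\nu$ is non-decreasing in the number of twists in each band. Limits under twisting were used in \cite{MMSW} to study $s$ for links in connected sums of $\mathbb S^1\times\mathbb S^2$. The construction below is analogous to the definition of $\tau$ for links by knotification in \cite{HR}.

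\begin{teo}\label{teo:smallest}
Let $\nu$ be a slice-torus link invariant with $\nu(P_k)=0$ for some $k$. Let $B$ be a set of $\ell-1$ bands fusing $L$ to a knot. Then
\[
\nu^\infty(L)=\lim_{N\to\infty}\nu(L_B(N))
\]
does not depend on $B$. It is the smallest slice-torus link invariant that agrees with $\nu$ on knots. If $\nu$ is integer-valued on knots, then $\nu^\infty$ is integer-valued.
\end{teo}
\begin{proof}
Define $\nu^\infty(L)$ to be the supremum of $\nu(K)$ over all knots $K$ that are fusions of $L$. By (A), it is a lower bound for every extension. We first prove the limit formula.

Let $b$ and $c$ be two bands joining the components of a two-component link $M$. After an isotopy they agree near their ends. Their cores are then related by isotopies, crossing changes with $M$, and self-crossing changes. Apply Remark~\ref{rem:local} once for each crossing change with $M$. Apply it twice for each self-crossing change, pushing one portion of the band across the two edges of the other. We obtain an integer $a$, independent of $N$, such that $M_c(N-a)$ is a fusion of the split union of $M_b(N)$ and copies of $P_k$. Hence
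\begin{equation}\label{eq:exchange}
\nu(M_c(0))\leq\nu(M_b(N))\quad\text{for all large }N.
\end{equation}

Now let $b\in B$, and let $K$ be a knot which is a fusion of $L$. By general position, $K=L_C(0)$ for a set $C$ of $\ell-1$ disjoint bands, all disjoint from $b$. These bands form a spanning tree on the set of components of $L$. Choose $c\in C$ on the path joining the ends of $b$. Both $b$ and $c$ join the two components of $M=L_{C\setminus\{c\}}(0)$, and $M_b(N)$ is a fusion of $L_b(N)$. By \eqref{eq:exchange}, $\nu(K)\leq\nu^\infty(L_b(N))$ for large $N$. Since every fusion of $L_b(N)$ is a fusion of $L$, we get
\[
\nu^\infty(L)=\sup_N\nu^\infty(L_b(N)).
\]
Induction on $\ell$ and monotonicity in the twists give the limit formula.

For a split union $L\sqcup L'$, we can choose $B$ so that $(L\sqcup L')_B(N)$ is the connected sum of the corresponding knots for $L$ and $L'$. Thus $\nu^\infty$ satisfies (B).

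Next we show that $\nu^\infty(L)\geq-g_4(L)$. Put a connected surface of genus $g_4(L)$ in Morse position. Moving inwards from $L$, we may assume that we meet first all the births, then all the saddles at one level, and then the deaths. The saddles are disjoint bands on $L\sqcup U$, where $U$ is the unlink created by the births. Since the surface is connected, some of these bands fuse $L\sqcup U$ to a knot $K$. The rest of the surface shows that $g_4(K)\leq g_4(L)$. Therefore
\[
\nu^\infty(L)=\nu^\infty(L\sqcup U)\geq\nu(K)\geq-g_4(L).
\]

Let $\mu$ be given by \eqref{eq:mu}. Applying the last inequality to $L\sqcup J$ gives $\nu^\infty\geq\mu$. Conversely, $\mu\geq\nu^\infty$ because $\mu$ satisfies (A) and equals $\nu$ on knots. So $\mu=\nu^\infty$ satisfies (B), and each function $d_L$ is constant. Hence $\nu^\infty=\widetilde\mu$, which is a slice-torus link invariant by the proof of Theorem~\ref{teo:extension}. Integrality is clear from the definition.
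\end{proof}

\section{An example: the Hopf link}

We now test the criterion of Theorem~\ref{teo:criterion} on specific invariants.

\subsection{Computations with $\tau$, $s$ and $s_n$}

\begin{prop}\label{prop:taus}
Both $\tau$ and $\nu_s$, over any field, vanish on $P_1$ and on $Q_1$.
\end{prop}
\begin{proof}
Let $T^{a,b}$ be the positive torus link $T_{a+b,a+b}$ with $b$ components reversed. Then $P_1=T^{2,1}$ and $Q_1=T^{2,2}$. Ren \cite[Theorem~1.1]{Ren}, extending \cite{MMSW}, proved that over any field
\[
s(T^{a,b})=(|a-b|-1)^2-2\min(a,b).
\]
So $s(P_1)=-2$ and $s(Q_1)=-3$, as required.

Let $\Sigma$ be a surface without closed components, bounded by $L$, in a smooth $4$-manifold with boundary $\mathbb S^3$ and $b_1=b_2^+=0$. Hedden and Raoux \cite[Theorem~2(e)]{HR} proved that
\[
2\tau(L)+[\Sigma]^2+|[\Sigma]|\leq\ell-\chi(\Sigma),
\]
where $|\cdot|$ is the $L^1$-norm. (They state this for $\tau_{top}$, which they identify with the invariant of \cite{Cav}.) In the disk bundle over $\mathbb S^2$ with Euler number $-1$, the link $T^{a,b}$ bounds $a+b$ fibres. Their total class is $a-b$ times a generator. For $|a-b|\leq1$ this gives $\tau(T^{a,b})\leq0$.
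\end{proof}

For $s_n$ we use Krasner's complex for twists on two antiparallel strands \cite{Kra}. Lobb \cite{Lob} used the same complex to study the twisting of knots.

\begin{prop}\label{prop:sn}
We have $\nu_{s_n}(P_2)=0$ for every $n\geq2$.
\end{prop}
\begin{proof}
Let $G(L)$ be the part in homological degree $0$ of Gornik's deformation \cite{Gor} of $\mathfrak{sl}_n$ homology. We use the following facts; see \cite{Gor} and \cite[Sections~2--4]{Jeo}.
\begin{itemize}
\item[$\triangleright$] $G(L)$ has an increasing filtration. Its associated graded space is a subquotient of the Khovanov--Rozansky homology $KR_n^0(L)$.
\item[$\triangleright$] The deformed homology has a basis of canonical generators, indexed by the labellings of the components by $n$-th roots of unity. A generator with constant labelling has filtration degree $s_n(L)+n-1$.
\item[$\triangleright$] A band move splitting a component induces a map on $G$ which raises the filtration degree by at most $n-1$. It sends each generator to a non-zero multiple of the generator with the inherited labelling, so it is injective.
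\end{itemize}
The homology of the $m$-component unlink lies in homological degree $0$ and has graded dimension $[n]^m$, where $[n]=q^{1-n}+q^{3-n}+\dots+q^{n-1}$.

Let $A\subset P_2$ be the boundary of the annulus. The diagrams of $A$ and $P_2$ both contain two full twists on antiparallel strands. By \cite{Kra}, the complex of this tangle is homotopy equivalent to one with a single crossingless tangle in each of the homological degrees $0,\epsilon,2\epsilon,3\epsilon,4\epsilon$. Here $\epsilon=\pm1$ depends on conventions. The first four tangles cut the annulus, and the last is the untwisted pair of strands. Let $q^a$ be the grading shift of the term in degree $0$.

In the diagram of $P_2$, the first four tangles close up to the two-component unlink. The last closes up to the connected sum of a positive and a negative Hopf link, whose homology lies in degrees between $-2$ and $2$. Thus only the first term contributes to homological degree $0$, and $KR_n^0(P_2)$ is a subquotient of a space of graded dimension $q^a[n]^2$. In the same way, $KR_n^0(A)$ is a subquotient of a space of graded dimension $q^a[n]$.

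It follows that the injective maps
\[
G(\bigcirc)\to G(A),\qquad G(\bigcirc\sqcup\bigcirc)\to G(P_2)
\]
are bijective, and that their targets have graded dimensions exactly $q^a[n]$ and $q^a[n]^2$. The first map shows that $a\leq n-1$. The link $A$ arises from an unlink by changing positive crossings, so $\nu_{s_n}(A)\leq0$. Hence $G(A)$ contains a class of degree at least $2(n-1)$, and so $a=n-1$.

By counting dimensions, the second map takes the $j$-th filtration level onto the $(j+n-1)$-st, for every $j$. It therefore raises the degree of every non-zero class by exactly $n-1$. Thus
\[
s_n(P_2)=s_n(\bigcirc\sqcup\bigcirc)+n-1=2(n-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:extremes}]
For $\tau$ and $\nu_s$, both parts of Proposition~\ref{prop:sandwich} apply with $k=1$. For $\nu_{s_n}$, part (a) applies with $k=2$, and part (b) applies with $k=4$ by Lemma~\ref{lemma:PQ}. Now use \eqref{eq:LN}.
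\end{proof}

\subsection{Computations with $q_M$}\label{sec:Mont}
Let $\Mo(r_1,r_2,r_3)$ be the numerator closure of the sum of the rational tangles with fractions $r_1,r_2,r_3$. The tangle $1/m$ is a vertical twist and an integer $N$ is a horizontal twist. Stacking them gives the tangle $1/(m+1/N)$. We fix signs so that, for $m>0$, the crossings of $1/m$ are positive when its strands are parallel. Then, for $N>0$, the crossings of $N$ are positive when its strands are antiparallel.

The sum of $-1/2$ and $1/2$ consists of two vertical strands with a ring around them. So
\[
L(r)=\Mo\big(-\tfrac12,\tfrac12,r\big)
\]
is the denominator closure of $r$, together with a ring around the two closing strands. Orient the ring so that the strands of the middle tangle are antiparallel. For even $N$, a horizontal band with $N$ half twists between these strands produces the fusion
\[
K_N(r)=\Mo\big(-\tfrac12,\tfrac{N}{2N+1},r\big).
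\]
The link $K_0(r)$ is two-bridge, and $K_N(r)$ arises from $K_{N+2}(r)$ by changing a positive crossing. The determinant formula for Montesinos links gives
\begin{equation}\label{eq:det}
\det K_N(\beta/\alpha)=|2(2N+1)\beta-\alpha|.
\end{equation}
We also use Murasugi's congruence \cite{Mur}: the signature $\sigma$ of a knot is divisible by $4$ if and only if its determinant is $1$ modulo $4$.

\begin{proof}[Proof of Theorem~\ref{teo:qM}]
Iida and Taniguchi \cite{IT} proved that $q_M$ is an integer-valued slice-torus invariant. They also proved that $q_M(K)=-\sigma(K)/2$ whenever the double branched cover of $K$ is an L-space.

Fix $t\geq1$ and put $r=2/(4t+1)=1/(2t+1/2)$. Then $L(r)=W'_+(H,t)$. Write $K_N=K_N(r)$. By (A), \eqref{eq:ranges} and the crossing change inequality,
\begin{equation}\label{eq:chain}
-1\leq q_M(K_0)\leq q_M(K_{2t})\leq F'_\nu(H)(t)\leq1.
\end{equation}
The knot $K_0$ is two-bridge with determinant $4t-3$. Hence $q_M(K_0)$ is even, and so it is $0$.

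Up to orientation, the double branched cover of $K_{2t}$ is the Seifert space $M(-1;r_1,r_2,r_3)$ with
\[
r_1=\tfrac12\ \geq\ r_2=\tfrac{2t}{4t+1}\ \geq\ r_3=\tfrac2{4t+1}.
\]
By \cite[Theorem~1.1]{LS} and \cite{LM}, a rational homology sphere of this form is an L-space unless there are coprime integers $0<a<m$ with
\[
r_1<\tfrac am,\qquad r_2<\tfrac{m-a}m,\qquad r_3<\tfrac1m.
\]
The first two conditions give $\frac1{2m}\leq\frac am-\frac12<\frac1{2(4t+1)}$. Then $m>4t+1$, which contradicts the third. So the cover is an L-space. Since $\det K_{2t}=12t+3$, the integer $q_M(K_{2t})$ is odd. Now \eqref{eq:chain} forces $F'_\nu(H)(t)=1$.

Both links $W'_\pm(H,t)$ arise from $P_t$ by one fusion move. Hence $\nu(P_t)\geq1$, and then $\Fb'_\nu(H)(t)\geq0$. So both functions equal their upper bounds for all $t\geq1$. Being non-increasing, they are constant.
\end{proof}

\section{Further examples}

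By Theorem~\ref{teo:deform}, an extension $\nu$ can be changed on any link with $\nu(L)+\nu(-L^*)=0$ and $r_p(L)\neq0$. In this section we find such links for the smallest extensions of $\tau$ and $s/2$.

\subsection{The trefoil with its braid axis}
In the notation of Subsection~\ref{sec:Mont}, let $\Lambda=L(1/3)$. This is the positive trefoil, as a closed $2$-braid, together with its axis. The axis is oriented so that the linking number is $-2$.

\begin{prop}\label{prop:Lambda}
Let $\nu$ be $\tau$, or $\nu_s$ over any field. Then $\nu^\infty(\Lambda)=\nu^\infty(-\Lambda^*)=0$.
\end{prop}
\begin{proof}
The invariant $\nu^\infty$ exists by Proposition~\ref{prop:taus} and Theorem~\ref{teo:smallest}. The positive Hopf link, as a closed $2$-braid, forms with its reversed axis the link $T^{2,1}=P_1$. Adding a positive crossing to the braid is a fusion move, and it produces $\Lambda$. Hence
\[
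\nu^\infty(\Lambda)\leq\nu(\Lambda)\leq\nu(P_1)=0.
\]

Let $N\leq-2$ be even. We claim that $K_N(1/m)$ is quasi-alternating for every $m\geq0$. For $m=0$ it is the connected sum of a Hopf link and a two-bridge knot, so it is alternating and non-split. For $m\geq1$, the two resolutions of a crossing in the last tangle are $K_N(1/(m-1))$ and $K_N(0)$. The latter is two-bridge with determinant $1$, so it is the unknot. By \eqref{eq:det}, $\det K_N(1/m)=m+2|2N+1|$. The determinants therefore add, and the claim follows by induction.

For even $N\leq0$, the knot $K_N(1/3)$ has determinant $4|N|+1$, so its signature is divisible by $4$. Consecutive knots in this family differ by a crossing change, so their signatures differ by at most $2$. Since $K_0(1/3)$ is the unknot, all these signatures vanish.

Manolescu and Ozsv\'ath \cite{MO} proved that quasi-alternating knots have $\sigma$-thin knot Floer homology and $\sigma$-thin integral reduced Khovanov homology. Such knots therefore satisfy $\tau=s/2=-\sigma/2$, with $s$ over any field. Thus $\nu(K_N(1/3))=0$ for all even $N\leq0$.

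The reversed mirror images of these knots arise from $-\Lambda^*$ by attaching a fixed band with more and more positive twists. Theorem~\ref{teo:smallest} gives $\nu^\infty(-\Lambda^*)=0$. Property (C) then gives $\nu^\infty(\Lambda)\geq0$.
\end{proof}

\subsection{Infinitely many extensions}

\begin{proof}[Proof of Theorem~\ref{teo:nonunique}]
Let $\nu$ be $\tau$ or $\nu_s$. The axioms are preserved by convex combinations, so the extensions of its restriction to knots form a convex set.

In the split union of $j$ copies of $\Lambda$, fuse all the trefoils into one component and all the axes into another. The resulting link $\Lambda_j$ has two components and linking number $-2j$. By Proposition~\ref{prop:Lambda}, (A) and (B), both $\nu^\infty(\Lambda_j)$ and $\nu^\infty(-\Lambda_j^*)$ are at most $0$. By (C), both vanish.

For each odd prime $p$, let $\phi_p$ be the extension obtained by applying Theorem~\ref{teo:deform} to $\nu^\infty$. For every odd prime $j$ we have
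\[
(\phi_p-\nu^\infty)(\Lambda_j)=\tfrac14r_p(\Lambda_j)=
\begin{cases}0&\text{if }j=p,\\1/4&\text{if }j\neq p.\end{cases}
\]
Suppose that a finite sum $\sum_pa_p(\phi_p-\nu^\infty)$ vanishes. Evaluating it on $\Lambda_j$, for an odd prime $j$ not occurring in the sum, gives $\sum_pa_p=0$. Evaluating it on $\Lambda_p$ then gives $a_p=0$ for each $p$. So the differences $\phi_p-\nu^\infty$ are linearly independent, and the set of extensions is infinite-dimensional.

Finally, work over $\mathbb Q$. The extension $\nu_s^\infty$ is integer-valued. Since $\Lambda$ has non-zero linking number, its Lee homology in homological degree $0$ is spanned by the generators of the given orientation and its reverse. The associated graded space thus lies in degrees $s(\Lambda)\pm1$ \cite{BW}. Taking the mirror image dualizes this filtered space, so $s(-\Lambda^*)=-s(\Lambda)$. Therefore $\nu_s(\Lambda)+\nu_s(-\Lambda^*)=1$, and Proposition~\ref{prop:Lambda} shows that $\nu_s\neq\nu_s^\infty$.
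\end{proof}

\end{document}
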